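\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\GA}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\backslash}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HNN}{HNN}

\title{A short proof of the generalized Stallings decomposition theorem for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguiar and Zalesskii proved that a finitely generated pro-$p$ group splits whenever an open normal subgroup acts non-trivially on a pro-$p$ tree with a conjugation-invariant family of vertex stabilizers. We give a short proof of their theorem, including the description of the vertex and edge groups and the bound on the number of edges. It uses only basic facts about pro-$p$ trees and homology. In particular, the Herfort--Zalesskii structure theorem for virtually free pro-$p$ groups is not assumed, but is proved along the way.
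\end{abstract}

\section{Introduction}

A torsion-free pro-$p$ group with a free open subgroup is free, by a theorem of Serre \cite{S65}. For finitely generated abstract groups, Stallings' theory of ends \cite{St} gives a result of the same kind that allows torsion: splitting over a finite group is inherited from subgroups of finite index. Pro-$p$ counterparts were obtained by Herfort and Zalesskii \cite{HZ} for virtually free groups and by Weigel and Zalesskii \cite{WeZ} for virtual free products. Wingberg \cite{Win} gave a module-theoretic treatment of the torsion-free case.

Aguiar and Zalesskii \cite{AZ} discovered that for pro-$p$ groups the edge groups may be infinite. The purpose of this paper is to prove their result more simply. We first state it for splittings with one edge. All amalgamated products and HNN-extensions are proper, and a splitting $A\amalg_CB$ is required to be non-trivial, that is, $A\ne C\ne B$.

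\begin{theorem}[{\cite[Theorems 2 and 4]{AZ}}]\label{one edge}
Let $H$ be an open normal subgroup of a pro-$p$ group $G$, and take all conjugates in $G$. Suppose that $H$ splits as $H_1\amalg_KH_2$ or as $\HNN(H_1,K,t)$, where the $H_i$ are finitely generated and split over no subgroup of a conjugate of $K$. In the first case $G$ splits as $G_1\amalg_LG_2$, with $G_i\cap H$ conjugate into $H_i$. In the second case $G$ splits as $G_1\amalg_LG_2$ or $\HNN(G_1,L,t')$, with each $G_i\cap H$ conjugate into $H_1$. In both cases $L\cap H$ is conjugate into $K$.
\end{theorem}

This is a consequence of the main theorem, which concerns arbitrary actions.

\begin{theorem}[{\cite[Theorems 6 and 8]{AZ}}]\label{main}
Let $G$ be a finitely generated pro-$p$ group and $H$ an open normal subgroup acting on a pro-$p$ tree $T$. Suppose that every $G$-conjugate of every vertex stabilizer $H_x$ fixes a vertex of $T$.
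\begin{enumerate}
\item[(a)] $G$ is the fundamental group of an injective profinite graph of pro-$p$ groups $(\GA,\G)$ with the following properties. Each $H_x$ is conjugate into a vertex group. The intersection of $H$ with any conjugate of a vertex group fixes a vertex of $T$. If $E(T)$ is closed, the intersection of $H$ with any conjugate of an edge group fixes an edge of $T$.
\item[(b)] If $H\bs T$ is finite, then $(\GA,\G)$ can be chosen finite and reduced, with $|E(\G)|\le|E(H\bs T)|$.
\item[(c)] If $H$ fixes no vertex of $T$, then $G$ splits as an amalgamated free pro-$p$ product or a pro-$p$ HNN-extension over a subgroup $L$. If $E(T)$ is closed, $L\cap H$ fixes an edge of $T$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) contain \cite[Theorem 6]{AZ}, where the non-triviality of the action needed in (c) is implicit. Parts (a) and (b), applied to the standard tree of a finite graph of groups, give \cite[Theorem 8]{AZ}. Infinite graphs are allowed in (a) because finitely generated pro-$p$ groups need not be accessible \cite{Wil}.

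The proof in \cite{AZ} approximates $G$ by virtually free quotients, following \cite{WeZ,CZ}, and we keep this idea. The splittings of these quotients come from the next theorem. It is quoted in \cite{AZ}, as it is in the treatments of the case $G=H$ in \cite{WiZ,CZ}, on which the recent paper \cite{Z} relies.

\begin{theorem}[\cite{HZ}]\label{vfree}
A finitely generated virtually free pro-$p$ group acts on a pro-$p$ tree with finite stabilizers and finitely many orbits.
\end{theorem}

We replace each of the three main steps of the existing argument.

The first and hardest is Theorem \ref{vfree}, whose original proof goes through HNN-embeddings and $p$-adic permutation lattices. Here we take a $G$-graph in which every finite subgroup has a connected fixed set, with as few orbits of edges as possible, and show that it is already a tree. This extends the fact that a minimal generating set of a free pro-$p$ group of finite rank is a basis.

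The second is the bound on the number of edges, the Limitation Theorem of \cite{AZ}, proved there by induction on the index and an analysis of fixed and moved vertices. The inequality we need follows from one observation: reduction collapses only finite subtrees, whereas every orbit of edges in a reduced tree contains an infinite path.

The third is the passage to the limit. We take an ultralimit of arbitrarily chosen splittings of the quotients. Thus no inverse system of graphs of groups has to be built, and no finiteness theorem for the set of splittings is needed.

The homological tools are classical. Lemma \ref{free} is a freeness criterion in the spirit of Chouinard \cite{Ch}. We prove it by Serre's product construction \cite{S71}, which was used for profinite groups in \cite{Ha,Sy}. Lemma \ref{finite} is known, and the idea of detecting finite subgroups and their centralizers in homology comes from Brown \cite{Br} and Scheiderer \cite{Sch}. The use of singular sets is standard in Smith theory. An algebraic relative of our proof of Theorem \ref{vfree} is the equality of the Mackey and virtual cohomological dimensions of abstract groups \cite{MN}.

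Section 2 lists the standard facts that we use. Section 3 proves Theorem \ref{vfree} and the bound on edges. Theorems \ref{main} and \ref{one edge} are proved in Section 4, and Section 5 explains why the conjugates in Theorem \ref{one edge} are taken in $G$.

\section{Basic notions of pro-$p$ Bass--Serre theory}

Subgroups are closed, maps are continuous, generation is topological, and $k=\mathbb F_p$.

\subsection{Pro-$p$ trees}

A non-empty profinite graph $X$ with closed edge set has a chain complex
\[
0\to k[[E(X)]]\xrightarrow{\ \delta\ }k[[V(X)]]\xrightarrow{\ \varepsilon\ }k\to0,\qquad \delta e=d_1e-d_0e,\quad \varepsilon v=1.
\]
The graph is connected if and only if this complex is exact at $k[[V(X)]]$, and it is a \emph{pro-$p$ tree}, or simply a tree, if the complex is exact. When $E(X)$ is not closed, it is replaced by the pointed space $X/V(X)$. For a pro-$p$ group $K$ acting on a tree $T$ we have the following facts.
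\begin{enumerate}
\item[(T1)] The fixed set $T^K$ is empty or a tree, and it is non-empty if $K$ is finite. If $K$ fixes two vertices, then it fixes an edge \cite[3.7--3.9]{RZ}.
\item[(T2)] Let $\widetilde K$ be generated by the vertex stabilizers. Then $\widetilde K\bs T$ is a tree, and $K/\widetilde K$ is a free pro-$p$ group acting freely on it \cite[3.5, 3.6]{RZ}.
\end{enumerate}

\subsection{Profinite graphs of pro-$p$ groups}

Let $\Sub(G)=\varprojlim\Sub(G/U)$ be the profinite space of subgroups of $G$. Let $\G$ be a profinite graph with a pro-$p$ subtree $D\supseteq V(\G)$. Suppose that $\GA\colon\G\to\Sub(G)$ and $t\colon\G\to G$ are continuous, that $t=1$ on $D$, and that
\[
\GA(m)\le\GA(d_0m)\cap t_m\GA(d_1m)t_m^{-1}\qquad(m\in\G).
\]
These data form a profinite graph of pro-$p$ groups, with sheaf $\{(g,m):g\in\GA(m)\}\subseteq G\times\G$. A \emph{specialization} in a finite $p$-group $P$ consists of continuous $P$-valued maps $(g,m)\mapsto\alpha_m(g)$ on the sheaf and $m\mapsto\tau_m$ on $\G$ such that, for every $m$,
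\begin{equation}\label{spec}
\begin{gathered}
\alpha_m\text{ is a homomorphism on }\GA(m),\qquad \tau_m=1\text{ if }m\in D,\\
\alpha_m(g)=\alpha_{d_0m}(g)=\tau_m\,\alpha_{d_1m}(t_m^{-1}gt_m)\,\tau_m^{-1}\quad\text{for }g\in\GA(m).
\end{gathered}
\end{equation}

\begin{df}
We call $(\GA,\G)$ a \emph{decomposition} of $G$ if for every specialization there is a unique homomorphism $\varphi\colon G\to P$ such that, for every $m$,
\begin{equation}\label{ext}
\varphi=\alpha_m\text{ on }\GA(m),\qquad\varphi(t_m)=\tau_m.
\end{equation}
\end{df}

This is the universal property defining $G=\Pi_1(\GA,\G)$ in the presence of a spanning subtree \cite[Section 6.2 and Theorem 3.7.4]{R}. The graph of groups is injective by construction. We use the usual correspondence for finite graphs.
\begin{enumerate}
\item[(T3)] If $G$ acts on a tree $S$ with finite quotient $\G$, then the stabilizers of a connected transversal form a decomposition of $G$ over $\G$. In particular, $G/\widetilde G$ has rank $|E(\G)|-|V(\G)|+1$. Every finite decomposition arises in this way from its standard tree \cite[Section 6.3 and Theorem 6.6.1]{R}.
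\end{enumerate}

\subsection{Reduced trees}

Let $S$ be a $G$-tree with finitely many orbits. An edge $e$ is \emph{fictitious} if its ends $v,w$ lie in different orbits and, say, $G_e=G_w$. Collapsing $ge$ and $gw$ to $gv$ for all $g\in G$ then gives a new $G$-tree. After finitely many such steps no fictitious edges remain, and the tree and its graph of groups are called \emph{reduced}. If the stabilizers are finite, each step collapses finite stars, so the reduction map has finite fibres.

\subsection{Profinite modules}

Modules are profinite $k[[G]]$-modules, and $\ot$ is taken over $k$ with the diagonal action. Homology commutes with inverse limits. The ring $k[[G]]$ is local, and a module $A$ is free, equivalently projective, if and only if $H_1(G,A)=0$ \cite{Bru}. For a profinite $G$-space $Y$ we need two standard consequences.
\begin{enumerate}
\item[(M1)] The map $\bigoplus_yH_j(G_y,A)\to H_j(G,k[[Y]]\ot A)$, where $y$ runs over orbit representatives, is injective with dense image.
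\item[(M2)] If $G$ acts freely outside a closed invariant subset $Y'$, then $k[[Y]]/k[[Y']]$ is free.
\end{enumerate}
Indeed, the duals of the groups $H_j(G,k[[O]]\ot A)$, for $O\subseteq Y$ clopen and invariant, form a sheaf on the profinite space $G\bs Y$. By Shapiro's lemma its stalks are the duals of the $H_j(G_y,A)$. A section is determined by its germs, and finitely many germs can be prescribed, which gives (M1). The module in (M2) is the inverse limit of the $k[[O]]$ with $O\cap Y'=\emptyset$, and these have $H_1=0$ by (M1).

\section{The proof for virtually free pro-$p$ groups}

Until the end of the proof of Theorem \ref{vfree}, $G$ is a finitely generated pro-$p$ group with an open normal free subgroup $F$. Finite subgroups of $G$ embed in $G/F$.

\begin{lemma}\label{free}
Let $A$ be a $k[[G]]$-module that is free over every finite subgroup of $G$. Then $H_2(G,A)=0$. If also $H_1(F,A)=0$, then $A$ is free.
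\end{lemma}

\begin{proof}
Let $n=[G:F]$ and let $R$ be the Cayley tree of $F$ with respect to a basis. The group $G$ acts by $(gy)(x)=y(xg)$ on the space $Y\cong R^n$ of $F$-equivariant maps $y\colon G\to R$. Since $F$ acts freely on $Y$, all stabilizers are finite. Let $Y_i$ be the set of points with exactly $i$ coordinates in $E(R)$. The $n$-th completed tensor power of $k[[E(R)]]\to k[[V(R)]]$ is a resolution
\[
0\to k[[Y_n]]\to\dots\to k[[Y_0]]\to k\to0.
\]
The group $G$ acts on it by chain maps, permuting each $Y_i$ as above up to the usual signs. For $p=2$ there are no signs. For odd $p$ we remove them by orienting the subsets of $G/F$ in a $G$-invariant way, which is possible because permutations of odd order are even. Now tensor with $A$. By (M1) the modules $k[[Y_i]]\ot A$ have no homology in positive degrees, so $H_j(G,A)=0$ for $j>n$.

Suppose that $H_{j+1}(G,A)=0$. The cokernel of the embedding $A\to k[G/F]\ot A$ induced by $k\cong k[G/F]^G$ has a finite filtration with all factors isomorphic to $A$. Its $H_{j+1}$ therefore vanishes, and
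\[
H_j(G,A)\hookrightarrow H_j(G,k[G/F]\ot A)=H_j(F,A).
\]
As $H_j(F,A)=0$ for $j\ge2$, both assertions follow by descending induction on $j$.
\end{proof}

\begin{lemma}\label{finite}
The finite subgroups of $G$ fall into finitely many conjugacy classes, and their normalizers are finitely generated.
\end{lemma}

\begin{proof}
Let $c$ have order $p$, and let $G_0=F\langle c\rangle$ act by conjugation on $Y=\{y\in Fc:y^p=1\}$. The non-trivial finite subgroups of $G_0$ are the $\langle y\rangle$ with $y\in Y$. The stabilizer of $y$ is $\langle y\rangle\times C_F(y)$. It contains no other element of $Y$, so $\langle y\rangle$ acts freely on $Y\setminus\{y\}$. By (M2), the module $A=\ker(k[[Y]]\to k)\cong k[[Y]]/ky$ is free over $\langle y\rangle$. Lemma \ref{free} gives $H_2(G_0,A)=0$, and with (M1) we get
\[
\bigoplus_{y\in G_0\bs Y}H_2(\langle y\rangle\times C_F(y),k)\hookrightarrow H_2(G_0,k[[Y]])\hookrightarrow H_2(G_0,k).
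\]
The last group is finite, as $F$ has finite rank. By the K\"unneth formula, each summand contains $k\oplus H_1(C_F(y),k)$. Hence $G_0\bs Y$ is finite and each $C_F(y)$ is finitely generated. This proves the lemma for subgroups of order $p$.

Now use induction on $[G:F]$. A finite subgroup $K\ne1$ has a central subgroup $C$ of order $p$. There are finitely many possibilities for $C$ up to conjugacy, and the induction hypothesis applies to $K/C\le N_G(C)/C$. So there are finitely many classes of subgroups $K$, and $N_G(K)\cap N_G(C)$ is finitely generated. This group is open in $N_G(K)$, because it contains $N_F(K)=C_F(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vfree}]
Call a profinite $G$-graph $X$ \emph{admissible} if it has finite stabilizers and finitely many orbits, and $X^K$ is non-empty and connected for every finite $K\le G$. Note that for finite $K$ and $L$ the set $(G/L)^K$ consists of finitely many $N_G(K)$-orbits, since the subgroup $g^{-1}Kg$ of $L$ determines the orbit of $gL$.

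\smallskip
\emph{Step 1. Admissible graphs exist.} Take the vertex set $V=\bigsqcup G/K$, where $K$ runs over the finitely many representatives of the classes of finite subgroups. For each such $K$ let $v$ be the vertex $1K$. By Lemma \ref{finite}, there is a finite subset of $V^K$ that meets every $N_G(K)$-orbit and contains $av$ for all $a$ in a generating set of $N_G(K)$. For each $w$ in this subset attach an orbit of edges $G/K$, with $gK$ joining $gv$ to $gw$. In the resulting graph $X$, the component of $v$ in $X^K$ is $N_G(K)$-invariant and meets every orbit in $V^K$. So $X^K$ is connected.

\smallskip
Choose an admissible $X$ with the fewest orbits of edges, and suppose that it is not a tree. Let $K$ be maximal among the finite subgroups for which $Y=X^K$ is not a tree. The group $W=N_G(K)/K$ acts on $Y$ with finitely many orbits. It is finitely generated, and the image $F_0$ of $N_F(K)$ is an open normal free subgroup acting freely on $Y$. Since $Y$ is connected, we have an exact sequence
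\begin{equation}\label{cycles}
0\to Z\to k[[E(Y)]]\xrightarrow{\ \delta\ }k[[V(Y)]]\to k\to0,\qquad Z\ne0.
\end{equation}
Its two middle terms are free over $F_0$, so
\begin{equation}\label{shift}
H_1(F_0,\operatorname{im}\delta)=H_2(F_0,k)=0,\qquad H_1(F_0,Z)=H_3(F_0,k)=0.
\end{equation}

\emph{Step 2. $Z$ is a free $k[[W]]$-module.} Let $L\ne1$ be a finite subgroup of $W$. By the choice of $K$, the graphs $Y^M$ with $1\ne M\le L$ are trees. They form a finite family closed under intersection, so their union $Y'$ is a tree by the Mayer--Vietoris sequence. Factoring the chain complex of $Y'$ out of \eqref{cycles} gives an exact sequence
\[
0\to Z\to k[[E(Y)]]/k[[E(Y')]]\to k[[V(Y)]]/k[[V(Y')]]\to0.
\]
The last two modules are free over $L$ by (M2), and hence so is $Z$. Now apply Lemma \ref{free} to $W$, using \eqref{shift}.

\smallskip
\emph{Step 3. There is an edge $e$ of $Y$ such that $G_e=K$ and $Y\setminus We$ is connected.} Put $P=W/F_0$ and $\sigma=\sum_{g\in P}g$, and let a bar denote passage to $F_0$-coinvariants. By Step 2, $\overline Z$ is a non-zero free $k[P]$-module, so $\sigma\overline Z\ne0$. By \eqref{shift}, $\overline Z$ embeds in $k[F_0\bs E(Y)]$. Hence some $z\in Z$ has a component $z_e$ in a summand $k[[We]]$ of $k[[E(Y)]]$ with $\sigma\bar z_e\ne0$. Writing $\varepsilon$ for the augmentation, we have
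\[
\sigma\bar z_e=|W_e|\,\varepsilon(z_e)\sum_{u\in F_0\bs We}u.
\]
Thus $W_e=1$ and $\varepsilon(z_e)\ne0$. The first condition says that $K$ is its own normalizer in the finite $p$-group $G_e$, so $G_e=K$. The second implies that $z_e$ generates $k[[We]]\cong k[[W]]$. Therefore $k[[E(Y)]]=Z+k[[E(Y)\setminus We]]$, and deleting $We$ does not change the image of $\delta$.

\smallskip
\emph{Step 4. $X_1=X\setminus Ge$ is admissible.} Since $G_e=K$, we have $X_1^K=Y\setminus We$, which is connected. Let $L\le G$ be finite. If $L$ fixes a deleted edge $ge$, then $L\le gKg^{-1}$, so both ends of $ge$ lie in the connected subgraph $g(X_1^K)$ of $X_1^L$. Thus $\delta$ has the same image for $X_1^L$ as for $X^L$, and $X_1^L$ is connected.

\smallskip
Step 4 contradicts the choice of $X$. Hence $X$ is a tree.
\end{proof}

We next compare such a tree with a given tree for an open subgroup. The plan of reducing $S$ over $H$ and then counting is that of \cite{AZ}.

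\begin{prop}\label{compare}
Let $H$ be an open normal subgroup of a pro-$p$ group $G$. Let $S$ be a reduced $G$-tree with finitely many orbits and $T$ an $H$-tree, both with finite stabilizers.
\begin{enumerate}
\item[(i)] If $H\bs T$ is finite, then $|E(G\bs S)|\le|E(H\bs T)|$.
\item[(ii)] For every $e\in E(S)$, the group $H_e$ fixes an edge of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
For $e\in E(S)$, let $S_e$ be the set of edges that can be reached from $e$ along finite paths of edges of $Ge$. Since $S$ is reduced, each end of an edge of $Ge$ lies on at least two edges of $Ge$. Since $S$ has no circuits, $S_e$ is infinite.

(i) Reduce $S$ as an $H$-tree, obtaining $S\to S'$. This map has finite fibres, so it cannot collapse all of $S_e$. Thus every $G$-orbit of edges contains a surviving edge, and $|E(G\bs S)|\le|E(H\bs S')|$.

For both $S'$ and $T$, the subgroup $\widetilde H$ is generated by the torsion of $H$. By (T3), $|E|-|V|$ is the same for $H\bs S'$ and $H\bs T$, so it remains to show that $|V(H\bs S')|\le|V(H\bs T)|$. By (T1) there are $H$-maps $f\colon V(S')\to V(T)$ and $f'\colon V(T)\to V(S')$. Let $v\in V(S')$. If $H_v$ fixes an edge $e'$ with an end $u\in Hv$, then $H_v=H_{e'}=H_u$ by comparing orders. As $S'$ is reduced, both ends of $e'$ lie in $Hv$. The connected graph $(S')^{H_v}$ therefore has all its vertices in $Hv$. In particular $f'f(v)\in Hv$, so $f$ is injective on orbits.

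(ii) Suppose not. Then $H_e$ fixes exactly one vertex $x$ of $T$. By (T1), $B=H_x$ contains every finite subgroup of $H$ that contains $H_e$. Also $N_H(B)$ fixes $x$, so $N_G(B)$ is finite. For $g\in G$, the group $gBg^{-1}$ is the largest finite subgroup of $H$ containing $H_{ge}$. It is then also the largest one containing $H_u$, for either end $u$ of $ge$. So adjacent edges of $Ge$ give the same conjugate of $B$. Hence the infinite set $S_e$ lies in the finite set $N_G(B)e$, a contradiction.
\end{proof}

\section{Pro-$p$ groups with an open subgroup acting on a tree}

Let $(\GA_n,\G_n)$, $n\in\N$, be any finite decompositions of a pro-$p$ group $G$, with spanning trees $D_n$. Fix a non-principal ultrafilter $\omega\in\beta\N$; the words \emph{almost all} refer to $\omega$. Let $\Lambda$ be the Stone--\v Cech compactification of the discrete set $\bigsqcup_n\G_n$, and let $\G$ be the fibre of $\Lambda\to\beta\N$ over $\omega$. This profinite space is the ultracoproduct of the $\G_n$ in the sense of \cite{Ba}.

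The maps $d_0,d_1,\GA,t$ extend continuously to $\Lambda$. The unions of the $V(\G_n)$, of the $E(\G_n)$ and of the $D_n$ have clopen closures, whose intersections with $\G$ we call $V(\G)$, $E(\G)$ and $D$. The identities and inclusions imposed on these data in Section 2.2 are closed conditions, so they persist. We call $(\GA,\G)$ the \emph{limit} of the sequence.

\begin{lemma}\label{limit}
If $G$ is finitely generated, then the limit is a decomposition of $G$. If the $\G_n$ have bounded size, then $\G\cong\G_n$ for almost all $n$.
\end{lemma}

\begin{proof}
The closure of a set $B\subseteq\bigsqcup\G_n$ meets $\G$ exactly when $\{n:B\cap\G_n\ne\emptyset\}\in\omega$. Taking complements, we obtain:
\begin{equation}\label{transfer}
\text{a clopen subset of $\Lambda$ contains $\G$}\iff\text{it contains almost all $\G_n$.}
\end{equation}
In particular, the space of continuous functions $\G\to k$ is the ultraproduct of the spaces $k^{\G_n}$. So the dual of the chain complex of $D$ is the ultraproduct of the exact sequences $0\to k\to k^{V(D_n)}\to k^{E(D_n)}\to0$, and $D$ is a tree.

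Let $(\alpha,\tau)$ be a specialization of $(\GA,\G)$ in a finite $p$-group $P$. Extend $\alpha$ and $\tau$ to continuous maps $G\times\Lambda\to P$ and $\Lambda\to P$. The set $\Hom(G,P)$ is finite. By compactness, its elements and all the maps $\alpha_m$ factor through one finite quotient $G/U$. Now $\alpha_m$, $\tau_m$, $t_mU$ and $\GA(m)U$ are locally constant in $m\in\Lambda$. Hence \eqref{spec} is a clopen condition on $m$, and so is \eqref{ext} for each $\varphi$. By \eqref{transfer}, $(\alpha,\tau)$ is a specialization on almost all $\G_n$, and on each of these exactly one homomorphism satisfies \eqref{ext}. Since $\Hom(G,P)$ is finite, exactly one $\varphi$ satisfies \eqref{ext} on almost all $\G_n$, that is, on $\G$.

If the sizes are bounded, almost all $\G_n$ are copies of a single finite graph, and then so is $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose open normal subgroups $H\ge U_1\ge U_2\ge\cdots$ of $G$ with trivial intersection, and put
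\[
N_n=\widetilde U_n=\langle U_n\cap H_x:x\in V(T)\rangle.
\]
The hypothesis makes $N_n$ normal in $G$. By (T2), $G/N_n$ is virtually free, and $H/N_n$ acts on the tree $T_n=N_n\bs T$ with finite stabilizers. Theorem \ref{vfree} gives a reduced $G/N_n$-tree $S_n$ with finite stabilizers and finitely many orbits. Regarded as a $G$-tree, $S_n$ yields a finite decomposition $(\GA_n,\G_n)$ of $G$ by (T3). Their limit $(\GA,\G)$ is a decomposition of $G$ by Lemma \ref{limit}.

(a) The image of $H_x$ in $G/N_n$ is finite, so $H_x\le g_n\GA_n(v_n)g_n^{-1}$ for some $g_n\in G$ and $v_n\in V(\G_n)$. Taking limits along $\omega$, we see that $H_x$ is conjugate into a vertex group.

Next fix $g\in G$, and put $A_m=g\GA(m)g^{-1}\cap H$ for $m\in\Lambda$. If $m$ is a vertex of $\G_n$, then $A_m$ fixes a vertex of $T_n$ by (T1). If $m$ is an edge of $\G_n$, then $A_m$ fixes an edge of $T_n$ by Proposition \ref{compare}(ii). For each $j$, the group $A_mU_j=g\GA(m)U_jg^{-1}\cap H$ is locally constant in $m$. So the condition that $A_m$ fix a point of $U_j\bs V(T)$ is clopen. It holds on $V(\G_n)$ for $n\ge j$, and hence on $V(\G)$ by \eqref{transfer}. As $V(T)=\varprojlim_jU_j\bs V(T)$, compactness shows that $A_m$ fixes a vertex of $T$ for every $m\in V(\G)$. If $E(T)$ is closed, the same argument applies with edges in place of vertices.

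(b) Proposition \ref{compare}(i) gives $|E(\G_n)|\le|E(H\bs T)|$ for all $n$. By Lemma \ref{limit}, $\G$ is finite and satisfies the same bound. Reduction preserves this bound and the properties in (a).

(c) If $H$ fixes no vertex of $T$, then by compactness it fixes none of $T_n$ for large $n$. For such $n$ the group $G/N_n$ is infinite, so $\G_n$ has an edge. Collapsing the components of the complement of this edge gives a decomposition of $G$ with one edge, whose edge group is an edge stabilizer of $S_n$. If it is an amalgam, then it is non-trivial because $S_n$ is reduced, so both factors are proper subgroups of $G$.

Apply Lemma \ref{limit} to this new sequence. The limit is an HNN-extension or an amalgam. In the latter case both factors are still proper, since properness is detected in the finite Frattini quotient of $G$. Thus $G$ splits. The assertion about $L\cap H$ follows as in (a).
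\end{proof}

\begin{proof}[Proof of Theorem \ref{one edge}]
Let $T$ be the standard tree of the splitting of $H$, and let $g\in G$. If $gH_ig^{-1}$ fixed no vertex of $T$, we could apply Theorem \ref{main}(c) with both groups equal to $gH_ig^{-1}$. Then $H_i$ would split over a subgroup of a conjugate of $K$, which is excluded. So Theorem \ref{main} applies to the finitely generated group $G$. It gives a decomposition satisfying (a) with at most one edge, and there is an edge because $H$ fixes no vertex. This settles the HNN case.

Let $H=H_1\amalg_KH_2$. Each $H_i$ is conjugate into a vertex group. If $\G$ were a loop, the open subgroup $H$ would therefore lie in the kernel of an epimorphism $G\to\mathbb Z_p$, which is impossible. So $G=G_1\amalg_LG_2$. For each $i$ we have $H_i\le gG_{j(i)}g^{-1}\cap H$ for some $g$ and $j(i)$. Equality holds, since the right side fixes a vertex of $T$ and $H_i$ fixes only its own vertex. If $j(1)\ne j(2)$, number the factors so that $j(i)=i$. Otherwise $H_1$ and $H_2$ are conjugate in $G$, and by (a) either numbering works.
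\end{proof}

\section{An example}

The statement of \cite[Theorem 2]{AZ} does not specify the group in which conjugates are taken. Conjugates in $H$ would not suffice for the hypothesis.

\begin{exa}
Let $a,b,c$ have order $p$, and put $Q=\langle a\rangle\amalg\langle b\rangle$ and $G=Q\wr\langle c\rangle$. The base group is $H=Q\times K$ with $K=Q^{p-1}$, so
\[
H=(\langle a\rangle\times K)\amalg_K(\langle b\rangle\times K).
\]
By (T1), a finite normal subgroup lies in the edge group of any splitting. Hence neither factor splits over a subgroup of $K$, and $K$ is normal in $H$. However, $G$ is generated by $a$, $c$ and the copy of $b$ in the second coordinate, and any two of these generate a finite group. In any $G$-tree their three fixed subtrees meet pairwise, and so have a common vertex. Thus $G$ does not split.
\end{exa}

\end{document}
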